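\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inv}{^{-1}}
\newcommand{\R}{\mathbb R}

\title{Large scale geometry of metrisable groups by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of C. Rosendal's characterisations of the separable metrisable groups that carry a \emph{metrically proper}, respectively a \emph{maximal}, compatible left-invariant metric. Both follow from one fact, obtained by repeated averaging: a word metric whose unit ball is an identity neighbourhood differs by at most $1$ from a compatible left-invariant metric. The argument is self-contained and assumes no metrisation theorem. We also shorten the proof of Rosendal's criterion for proper affine actions on reflexive spaces.
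\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finitely generated group gets its large scale geometry from a word metric. On a non-discrete topological group word metrics are discontinuous, and some work is needed to reconcile them with the topology. G. Birkhoff \cite{birkhoff} and S. Kakutani \cite{kakutani} found compatible left-invariant metrics on all first countable Hausdorff groups, and R. Struble \cite{struble} showed that the balls can be taken compact if the group is locally compact and second countable (see \cite{CH} for this theory).

C. Rosendal \cite{LSG} went beyond locally compact groups by finding a substitute for compactness. A subset of a metrisable group $G$ has \emph{property (OB) relative to $G$} if it is bounded in each compatible left-invariant metric. Such a metric $d$ is \emph{metrically proper} if all its balls have this property. It is \emph{maximal} if each compatible left-invariant metric $\partial$ satisfies $\partial\leqslant Kd+K$ for some constant $K$. The main results of \cite{LSG}, Theorems 1 and 3 there, say when these metrics exist.

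\begin{thm}[Rosendal]\label{proper}
Let $G$ be a separable metrisable group. There is a metrically proper compatible left-invariant metric on $G$ exactly when $G$ has the \emph{local property (OB)}, that is, when some identity neighbourhood has property (OB) relative to $G$.
\end{thm}

\begin{thm}[Rosendal]\label{maximal}
Let $G$ be a separable metrisable group. There is a maximal compatible left-invariant metric on $G$ exactly when some open set with property (OB) relative to $G$ generates $G$.
\end{thm}

The proof of Theorem \ref{proper} in \cite{LSG}, which is retained in the recent survey \cite{survey}, builds neighbourhoods $(V_n)_{n\in\mathbb Z}$ with $V_n^3\subseteq V_{n+1}$ and applies Birkhoff's lemma. The metric is then an infimum over chains with arbitrarily small steps, and it has to be bounded from below by an induction that splits a chain in three. This construction distorts large distances. For Theorem \ref{maximal}, a second infimum over chains is therefore taken in \cite{LSG}, and it is estimated by merging adjacent steps. Chains of this second kind also underlie the proofs of Struble's theorem by U. Haagerup and A. Przybyszewska \cite{HP} and by H. Abels, A. Manoussos and G. Noskov \cite{AMN}.

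We replace both constructions and both estimates by a single one. If continuity is not required, ordinary word metrics settle the two theorems at once, and the following proposition restores continuity afterwards.

\begin{prop}\label{smoothing}
Let $G$ be a first countable Hausdorff group and $\rho$ an integer-valued left-invariant metric on $G$ whose closed unit ball is an identity neighbourhood. Then there is a compatible left-invariant metric $d$ on $G$ with $|d-\rho|\leqslant 1$.
\end{prop}

The proof rests on one observation: averaging a function with its local infimum halves its local oscillation.

The closest earlier argument is Kakutani's \cite{kakutani} (see \cite{lemaitre} for an exposition). He defines a bounded Urysohn function $f$ from products of neighbourhoods indexed by dyadic expansions, and then takes the metric $\sup_x|f(xg)-f(xh)|$. We use his formula for the metric, and our averaging is his bisection carried out on functions instead of sets. In this form it needs no dyadic expansions and can be started from any word metric, which is the point of this paper. Averages of local extrema appear in another context in work of E. Le Gruyer and J. C. Archer \cite{LA}. The weighting of generators in the proof of Theorem \ref{proper} is a standard device, used for instance in \cite{HP}.

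The last section is independent of the rest and treats Theorem 4 of \cite{LSG}, on affine actions.

\begin{thm}[Rosendal]\label{reflexive}
Let $d$ be a compatible left-invariant metric on a topological group $G$. Assume that, for each $d$-ball, some continuous weakly almost periodic function with $d$-bounded support equals $1$ on that ball. Then $G$ has a continuous affine isometric action on a reflexive Banach space such that, for every vector $\xi$, $\norm{g\cdot\xi}\to\infty$ as $d(g,1)\to\infty$. In particular, the action is metrically proper if $d$ is.
\end{thm}

The proof in \cite{LSG} follows the pattern of N. Brown and E. Guentner \cite{BG}. It builds a sequence of almost invariant functions, forms an interpolation space for each, and sums the resulting cocycles. We keep its cut-off functions, but need only one cocycle and one interpolation space. The idea of normalising by the distance to obtain a single weakly compact set comes from N. Kalton's work on stable metric spaces \cite{kalton}.

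\section{Basic theory}

\subsection{The relative property (OB)}
A left-invariant metric satisfies $d(g\inv,1)=d(g,1)$ and $d(gh,1)\leqslant d(g,1)+d(h,1)$. Hence the relative property (OB), which holds for finite sets, passes to subsets, finite unions, inverses and products. We need nothing else about it.

Metric properness is also phrased in \cite{LSG} as the condition that $d(g_n,1)\to\infty$ whenever $\partial(g_n,1)\to\infty$ for some compatible left-invariant $\partial$. This agrees with the definition above, since either condition fails precisely when some $d$-bounded sequence tends to infinity in some such $\partial$.

\subsection{Averaging a word metric}

\begin{proof}[Proof of Proposition \ref{smoothing}]
Fix a basis $(V_k)_{k\geqslant0}$ of symmetric identity neighbourhoods with $V_{k+1}^2\subseteq V_k$ and with $V_0$ inside the closed unit ball of $\rho$. Starting from $f_0(x)=\rho(x,1)$, define non-negative functions on $G$ by
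$$
f_{k+1}=\frac{f_k+m_k}2,\qquad\text{where}\quad m_k(x)=\inf_{z\in xV_{k+1}}f_k(z).
$$
We claim that
\begin{equation}\label{osc}
|f_k(x)-f_k(y)|\leqslant 2^{-k}\quad\text{whenever }y\in xV_k.
\end{equation}
For $k=0$ this is the triangle inequality. Assume it for $k$ and let $y\in xV_{k+1}$. Then $x\in yV_{k+1}$ and $xV_{k+1}\subseteq yV_k$, which give, respectively,
$$
m_k(y)\leqslant f_k(x)\qquad\text{and}\qquad f_k(y)\leqslant m_k(x)+2^{-k}.
$$
Adding and halving yields $f_{k+1}(y)\leqslant f_{k+1}(x)+2^{-k-1}$, and the claim follows by symmetry.

By \eqref{osc}, $0\leqslant f_k-f_{k+1}\leqslant 2^{-k-1}$. So the $f_k$ decrease to a function $f$ with $f(1)=0$ and $f_k-2^{-k}\leqslant f\leqslant f_k$. Put
$$
d(g,h)=\sup_{x\in G}|f(xg)-f(xh)|.
$$
This is symmetric and left-invariant and satisfies the triangle inequality. Moreover, for every $k$,
\begin{equation}\label{bounds}
f_k(g)-2^{-k}\;\leqslant\; d(g,1)\;\leqslant\; \sup_{x\in G}|f_k(xg)-f_k(x)|+2^{-k},
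\end{equation}
the lower bound coming from $d(g,1)\geqslant f(g)$. Taking $k=0$ gives $|d-\rho|\leqslant 1$.

It remains to compare the small $d$-balls with the $V_k$. If $g\in V_k$, then $d(g,1)\leqslant 2^{1-k}$ by \eqref{osc} and \eqref{bounds}. In the other direction, $f_k\geqslant 2^{-k}f_0\geqslant 2^{-k}$ on $G\setminus\{1\}$. If $g\notin V_{k+1}$, then $1\notin gV_{k+1}$, so $f_{k+1}(g)\geqslant m_k(g)\geqslant 2^{-k}$, and \eqref{bounds} gives $d(g,1)\geqslant 2^{-k-1}$. Thus $d$ is a metric inducing the topology of $G$.
\end{proof}

For the $\{0,1\}$-valued metric $\rho$, the proposition is the Birkhoff--Kakutani theorem and $f$ is essentially Kakutani's function. The constant $1$ is optimal for every non-discrete $G$, since $\rho(g,1)\geqslant1$ for all $g\neq1$.

\subsection{Metrically proper metrics}

\begin{proof}[Proof of Theorem \ref{proper}]
The unit ball of a metrically proper metric witnesses the local property (OB).

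Conversely, let $U$ be a symmetric identity neighbourhood with property (OB) relative to $G$, and let $x_1,x_2,\ldots$ be dense, so that $G=\bigcup_nx_nU$. Consider the word metric in which the letters from $U$ cost $1$ and the letters $x_n^{\pm1}$ cost $n$; that is, $\rho(g,h)$ is the least total cost of a word representing $h\inv g$. Take $d$ from Proposition \ref{smoothing}. If $d(g,1)\leqslant n-1$, then $\rho(g,1)\leqslant n$, and so
$$
g\in\big(U\cup\{x_1^{\pm1},\ldots,x_n^{\pm1}\}\big)^n.
$$
This set has property (OB) relative to $G$. Hence $d$ is metrically proper.
\end{proof}

\subsection{Maximal metrics}
We prove Theorem \ref{maximal} together with the third equivalent condition given in \cite{LSG}.

\begin{thm}\label{three}
For a separable metrisable group $G$, these conditions are equivalent:
\begin{enumerate}
\item there is a maximal compatible left-invariant metric on $G$,
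\item some open set with property (OB) relative to $G$ generates $G$,
\item $G$ has the local property (OB), and no chain of proper open subgroups covers $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x_1,x_2,\ldots$ be dense in $G$.

(2)$\Rightarrow$(1): Let $U\neq\emptyset$ be as in (2). Then $\Sigma=U\cup U\inv\cup U\inv U$ is a symmetric generating identity neighbourhood with property (OB) relative to $G$. Apply Proposition \ref{smoothing} to its word metric $\rho_\Sigma$ to obtain $d$. For any compatible left-invariant $\partial$, the number $K=\sup_{s\in\Sigma}\partial(s,1)$ is finite, and $\partial\leqslant K\rho_\Sigma\leqslant Kd+K$.

(1)$\Rightarrow$(3): Let $d$ be maximal. Its unit ball is bounded in every compatible left-invariant metric, so $G$ has the local property (OB). Suppose that a chain of proper open subgroups covers $G$, and choose members $H_1\leqslant H_2\leqslant\ldots$ with $x_n\in H_n$. Their union is a dense open subgroup, hence equals $G$. Pick $g_n\notin H_n$ and numbers $0=c_1\leqslant c_2\leqslant\ldots$ with $c_{n+1}>n\,d(g_n,1)+n$. Then
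$$
\partial(g,h)=d(g,h)+\min\{c_n\mid h\inv g\in H_n\}
$$
is a left-invariant metric. It is compatible, because it dominates $d$ and agrees with $d$ on $H_1$. But $\partial(g_n,1)>n\,d(g_n,1)+n$ for all $n$, contradicting maximality.

(3)$\Rightarrow$(2): Let $U\ni1$ be open with property (OB) relative to $G$. The open sets $U\cup x_1U\cup\ldots\cup x_nU$ have this property too, and they generate a chain of open subgroups covering $G$. So one of them generates $G$.
\end{proof}

Note that the maximal metric obtained here is within distance $1$ of $\rho_\Sigma$, and not merely quasi-isometric to it.

\section{Affine actions on Banach spaces}

Write $\lambda(g)\phi=\phi(g\inv\,\cdot\,)$ for functions $\phi\colon G\to\R$. Recall that $\phi\in\ell^\infty(G)$ is \emph{weakly almost periodic} if $\lambda(G)\phi$ is relatively weakly compact. We use three classical facts, in which $B$ denotes the unit ball of a Banach space $E$.

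\begin{enumerate}
\item[(A)] The continuous weakly almost periodic functions on a topological group form a lattice containing the constants, and each of them satisfies $\norm{\lambda(g)\phi-\phi}_\infty\to0$ as $g\to1$ \cite[Chapter III]{ruppert}.
\item[(B)] (A. Grothendieck; see \cite[Chapter XIII]{diestel}.) A set $C\subseteq E$ is relatively weakly compact if, for each $\epsilon>0$, we have $C\subseteq L+\epsilon B$ for some relatively weakly compact $L$.
\item[(C)] (M. Krein's theorem and \cite[Lemma 1]{DFJP}.) Let $C\subseteq E$ be relatively weakly compact, $W$ the closed convex hull of $C\cup-C$, and $\norm\cdot_j$ the gauge of $2^jW+2^{-j}B$. The vectors for which $\norm\xi_X=\big(\sum_{j\geqslant1}\norm\xi_j^2\big)^{1/2}$ is finite form a reflexive Banach space $X\supseteq W$, and the inclusion $X\to E$ is bounded.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{reflexive}]
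Write $|g|=d(g,1)$. Using (A) to truncate, choose inductively continuous weakly almost periodic functions $\phi_n\colon G\to[0,1]$, $n\geqslant1$, and radii $0=r_0<r_1<\ldots$ with
$$
\phi_n(x)=1\ \text{ if }|x|\leqslant r_{n-1}+n,\qquad\phi_n(x)=0\ \text{ if }|x|>r_n-n.
$$
The sum $f=\sum_n\frac1n(1-\phi_n)$ is finite at each point, $f(1)=0$, and $f(x)\geqslant1+\frac12+\ldots+\frac1n$ for $|x|>r_n$. Put
$$
b(g)=\lambda(g)f-f=\sum_{n\geqslant1}\frac{\phi_n-\lambda(g)\phi_n}{n}.
$$
Then $b(gh)=\lambda(g)b(h)+b(g)$. Evaluating $b(g)$ at $g$ shows that $\norm{b(g)}_\infty\geqslant f(g)$, which tends to infinity with $|g|$.

For $n\geqslant|g|$, the $n$th term of $b(g)$ vanishes outside the shell $r_{n-1}<|x|\leqslant r_n$. These shells are disjoint and there are at most $|g|$ other terms. Hence, for all $k\geqslant1$,
\begin{equation}\label{tail}
\Big\lVert\sum_{n\geqslant k}\frac{\phi_n-\lambda(g)\phi_n}{n}\Big\rVert_\infty\leqslant\frac{1+|g|}k.
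\end{equation}
Consequently, each element of the $\lambda$-invariant set
$$
C=\Big\{\frac{\lambda(h)b(g)}{1+|g|}\;\Big|\;g,h\in G\Big\}\subseteq\ell^\infty(G)
$$
is within $1/k$ of the relatively weakly compact set $\sum_{n<k}[0,1]\cdot\big(\lambda(G)\phi_n-\lambda(G)\phi_n\big)$. By (B), $C$ is relatively weakly compact. Let $X$ be the reflexive space given by (C). Then $\lambda$ acts isometrically on $X$, we have $b(g)\in(1+|g|)W\subseteq X$, and $\norm{b(g)}_X\to\infty$ as $|g|\to\infty$.

For continuity, (A) and \eqref{tail} show that $\norm{b(g)}_\infty\to0$ as $g\to1$. If $|g|\leqslant1$, then $b(g)\in2W$, so $\norm{b(g)}_j\leqslant\min\{2^{1-j},2^j\norm{b(g)}_\infty\}$. By dominated convergence, $\norm{b(g)}_X\to0$ as $g\to1$. The identity $\lambda(g)b(h)=b(gh)-b(g)$ now shows that $b\colon G\to X$ is continuous, that the closed linear span $Y\subseteq X$ of $b[G]$ is $\lambda$-invariant, and that $\lambda$ is strongly continuous on $Y$. Thus $g\cdot\xi=\lambda(g)\xi+b(g)$ is a continuous affine isometric action on the reflexive space $Y$, and $\norm{g\cdot\xi}_X\geqslant\norm{b(g)}_X-\norm\xi_X\to\infty$ as $|g|\to\infty$.
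\end{proof}

\end{document}
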